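\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=cyan]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S_n}
\newcommand{\CW}{\mathcal C_W}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\newcommand{\hW}{\widehat W}
\newcommand{\defn}[1]{{\bf #1}}
\DeclareMathOperator{\dinv}{dinv}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\gr}{gr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Area and dinv for reflection groups]{Area and Dinv for Diagonal Coinvariants\\ of Reflection Groups}
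\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gordon's quotient of the diagonal coinvariant space of a reflection group is a bigraded ring of dimension $(h+1)^n$. For every Weyl group, we prove that one of its gradings is given by distance in the Shi arrangement, so that its $q,t$-Catalan number satisfies the area formula conjectured by Stump. For the groups $G(m,p,n)$ with $m\ge2$, which include types $B$ and $D$, we obtain both gradings: we give an explicit basis and a positive lattice path formula for the bigraded character. In type $B$ this formula also computes the full diagonal coinvariant space in an explicit range of isotypic components, including the alternants.
\end{abstract}

\maketitle
{\setcounter{tocdepth}{1}\footnotesize\tableofcontents}
\parskip=5pt

\section{Introduction}

Let $W$ be a finite reflection group of rank $n$. Our subject is its diagonal coinvariant space $\CW$ in two sets of variables. Bergeron \cite{B} showed that the Hilbert series of such spaces, in $r$ sets of variables, have Schur expansions that do not depend on $r$, and computed them for some groups of small rank. In arbitrary rank the case $r=2$ is already hard. For the symmetric group it is settled by Haiman's theorem \cite{H02} and the shuffle theorem \cite{HHLRU,CM}, which describe the two gradings by the statistics area and dinv.

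For other groups, $\CW$ can be larger than the expected $(h+1)^n$, where $h$ is the Coxeter number \cite{H94,AG}. Gordon \cite{Go} constructed a natural quotient $R_W$ of the right dimension, and this was extended to complex groups in \cite{Va,Gr,GG}. These works determine the character of $R_W$ graded by the \emph{difference} of the two degrees. We prove the following.
\begin{enumerate}
\item For every Weyl group, the character of $R_W$ graded by one degree counts Shi regions by distance. Its alternating part counts order ideals of the root poset by size (Theorem~\ref{thm:area}). The proof does not use the classification.
\item For $W=G(m,p,n)$, the bigraded character of $R_W$ is a sum over labelled lattice paths in an $n\times h$ rectangle, and $R_W$ has an explicit basis (Theorems~\ref{thm:shuffle} and~\ref{thm:basis}).
\item In type $B$, the spaces $\CW$ and $R_W$ agree in each isotypic component $(\lambda,\mu)$ with $\mu_1\le3$ (Theorem~\ref{thm:full}).
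\end{enumerate}

Stump \cite{St} asked for statistics describing the $q,t$-Catalan numbers of reflection groups. He conjectured the formula by order ideals for the alternants of $\CW$, and proved it in rank two; in type $A$ it follows from \cite{GH,H02}. Sulzgruber and Thiel \cite{ST} studied zeta maps, and a statistic equidistributed with area, in classical types. Recently Oblomkov \cite{Ob} found a localization formula for the $q,t$-Fuss--Catalan numbers of type $B$, valid for large Fuss parameter. He also conjectured a lattice path formula for them and for one family of isotypic components. Our formula computes these components at Fuss parameter one. We have not compared his statistics with ours.

The proofs are algebraic, but several ingredients are borrowed. The weight bases of Gordon's module are those of Cherednik \cite{Ch} and Griffeth \cite{Gr}; see also \cite{We1}. Lemma~\ref{lem:ops} is an elementary form of the basis theorem for Coulomb branch algebras \cite{BFN,We2}, proved with residue conditions as in \cite{GKV}. Reading dinv from cells of affine Springer fibres, and filtering by Hessenberg varieties, are ideas from \cite{Hi,OY,CO,GSV,BL}. The step we add is to prove that the filtration suggested by this geometry is the one that defines $R_W$.

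\section{Definitions and discussion}

Throughout, $W$ is an irreducible Weyl group, or one of the groups $G(m,p,n)$ with $m,n\ge2$ other than $G(2,2,2)$. In the second case we put $e=m/p$ and
\[
(h,b)=\big(m(n-1)+e,\ 1\big)\ \text{ if }e>1,\qquad (h,b)=\big(m(n-1),\ 0\big)\ \text{ if }e=1 .
\]
Thus $B_n=G(2,1,n)$ has $(e,b)=(2,1)$, and $D_n=G(2,2,n)$ has $(e,b)=(1,0)$.

The group acts on $S=\C[x_1,\dots,x_n,y_1,\dots,y_n]$ by the reflection representation on the $x_i$, and by its dual on the $y_i$. The \defn{diagonal coinvariant space} is $\CW=S/\mathcal I_W$, where $\mathcal I_W$ is generated by the invariants of positive degree. For real $W$ this is the space of \cite{B} with $r=2$. For nonreal $W$ the conventions differ, since \cite{B} uses the same representation for both sets of variables. We let $q$ and $t$ record the degrees in $x$ and $y$.

\subsection*{Gordon's ring}
Put $c=1+1/h$. The rational Cherednik algebra is generated by $W$, the $x_i$, and the Dunkl operators
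\[
y=\partial_y-c\sum_s\langle\alpha_s,y\rangle\,\alpha_s^{-1}(1-s)
\]
on $\C[x]$. Here $s$ runs over the reflections, and $\alpha_s$ is an equation of the hyperplane of $s$. The module $\C[x]$ has a unique irreducible quotient $L$. It has dimension $(h+1)^n$ and contains a single copy $\C v$ of the character $\det$, the determinant on the span of the $x_i$ \cite{Go,Gr,GG}. Filter $L$ by
\[
F_d=\C[x]\,\C[y]_{\le d}\,v .
\]
Then $\gr L$ is a cyclic $S$-module, and \defn{Gordon's ring} $R_W$ is the quotient of $S$ by its annihilator. It is a bigraded quotient of $\CW$, and $\gr L\cong R_W\otimes\det$. Since $L$ is graded, filtering by total degree gives the same ring. The \defn{$q,t$-Catalan number} $\Cat_W(q,t)$ is the bigraded multiplicity of $\det$ in $R_W$.

\subsection*{Weyl groups}
The \defn{Shi arrangement} consists of the hyperplanes $\alpha=0$ and $\alpha=1$, for $\alpha$ a positive root. The \defn{distance} of one of its regions is the number of these hyperplanes that separate it from the fundamental alcove.

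\begin{theorem}\label{thm:area}
Let $W$ be an irreducible Weyl group with $N$ positive roots, and let $J$ be a set of simple roots. The dimension of the space of $W_J$-invariants of $y$-degree $N-d$ in $R_W$ is the number of Shi regions at distance $d$ on which all the roots of $J$ are negative. Moreover
\begin{equation}\label{eq:area}
\Cat_W(1,t)=\sum_I t^{|I|},
\end{equation}
the sum being over the lower order ideals $I$ of the poset of positive roots.
\end{theorem}

\subsection*{The groups $G(m,p,n)$}
Order the pairs $(a,u)\in\Z\times\Z_{>0}$ lexicographically. A \defn{labelled path} is a sequence $\pi=((a_1,u_1),\dots,(a_n,u_n))$ such that
\[
a_1\ge-b,\qquad (a_j,u_j)<(a_{j+1}+m,\,u_{j+1})\quad(j<n),\qquad a_n<e .
\]
The numbers $a_j+m(j-1)+b$ are then the abscissas of the north steps of a lattice path from $(0,0)$ to $(h,n)$, and the labels $u_j$ increase up each column. Write $a^\pm=\max(\pm a,0)$, and set
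\[
\area^\pm(\pi)=\sum_ja_j^\pm,\qquad
\dinv(\pi)=\#\{j<k:\ (a_j,u_j)<(a_k,u_k)<(a_j+m,u_j)\}.
\]

The action of $W$ on $R_W$ extends to $G(m,1,n)$. A vector has \defn{colours} $(r_1,\dots,r_n)\in(\Z/m)^n$ if diagonal matrices act on it as they do on $x_1^{r_1}\cdots x_n^{r_n}$. The \defn{Frobenius characteristic} of a $G(m,1,n)$-module is a symmetric function in $m$ alphabets $\mathbf w^{(r)}$, $r\in\Z/m$. Its coefficient of $\prod_iw^{(r_i)}_{u_i}$ is the dimension of the space of vectors of colours $(r_i)$ fixed by all permutations that preserve the sequence $((r_i,u_i))$. Irreducible modules correspond to products of Schur functions, one in each alphabet.

\begin{theorem}\label{thm:shuffle}
For $W=G(m,p,n)$, the bigraded Frobenius characteristic of $R_W$ is
\begin{equation}\label{eq:shuffle}
\sum_\pi q^{\area^+(\pi)}\,t^{\area^-(\pi)}\,(qt)^{\dinv(\pi)}\prod_{j=1}^n w^{(a_j)}_{u_j},
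\end{equation}
the sum being over all labelled paths.
\end{theorem}

For an integer word $a=(a_1,\dots,a_n)$, let $\dinv(a)$ be the number of pairs $j<k$ with $a_k-a_j\in\{0,2\}$.

\begin{corollary}\label{cor:cat}
In types $B_n$ and $D_n$,
\begin{equation}\label{eq:cat}
\Cat_W(q,t)=\sum_a q^{\area^+(a)}\,t^{\area^-(a)}\,(qt)^{\dinv(a)}.
\end{equation}
The sum is over the words with $a_{j+1}\ge a_j-2$ for all $j$ such that
\begin{itemize}
\item in type $B_n$, all entries are odd, $a_1\ge-1$ and $a_n\le1$;
\item in type $D_n$, all entries have the same parity, $a_1\ge0$ and $a_n\le0$.
\end{itemize}
\end{corollary}

Reversing and negating a word exchanges the two areas and preserves dinv, so the symmetry in $q$ and $t$ is visible. For $B_2$ the six words
\[
(3,1),\quad(1,1),\quad(-1,1),\quad(-1,-1),\quad(-1,-3),\quad(1,-1)
\]
contribute $q^4$, $q^3t$, $q^2t^2$, $qt^3$, $t^4$ and $qt$. In terms of Schur polynomials in $q,t$, one finds
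\[
\Cat_{B_2}=s_4+s_{11},\qquad \Cat_{B_3}=s_9+s_{61}+s_{41},\qquad \Cat_{D_3}=s_6+s_{41}+s_{31}.
\]
The last polynomial is the classical $q,t$-Catalan number of $\mathbb S_4\cong D_3$.

We now describe the basis. Call a path \defn{standard} if its labels are $1,\dots,n$ in some order. There are $(h+1)^n$ of these. Encode one by the real numbers $\theta_j=a_j+u_j/(n+1)$, and put $\eta(\theta_j)=x_{u_j}y_{u_j}$. For a real number $A$ and a nonempty subsequence $\tau$ of $\theta$, define a polynomial $P_A(\tau)$ recursively. It is $1$ if $\tau$ has one entry. Otherwise let $\tau^0>\tau^1>\cdots$ be the entries in decreasing order.
\begin{enumerate}
\item[(i)] If $\tau^0>A+m$, let $k$ be the number of entries that precede $\tau^0$ in $\tau$ and exceed $\tau^0-m$. Put
$P_A(\tau)=P_A(\tau\setminus\tau^0)\prod_{i=1}^k\big(\eta(\tau^0)-\eta(\tau^i)\big)$.
\item[(ii)] Otherwise let $\tau^k$ be the first entry of $\tau$. Put
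$P_A(\tau)=P_{\tau^k-m}(\tau\setminus\tau^k)\prod_{i=0}^{k-1}\eta(\tau^i)$.
\end{enumerate}

\begin{theorem}\label{thm:basis}
For $W=G(m,p,n)$, the polynomials
\[
P_{-b}(\theta)\prod_{j=1}^n x_{u_j}^{a_j^+}y_{u_j}^{a_j^-},
\]
indexed by the standard paths, form a basis of $R_W$.
\end{theorem}

\subsection*{The full coinvariant space}
Let $(\lambda,\mu)$ be the irreducible $B_n$-module with characteristic $s_\lambda(\mathbf w^{(0)})s_\mu(\mathbf w^{(1)})$. Thus $\det=(\emptyset,1^n)$.

\begin{theorem}\label{thm:full}
For $W=B_n$, every constituent $(\lambda,\mu)$ of the kernel of $\CW\to R_W$ has $\mu_1\ge4$.
\end{theorem}

So \eqref{eq:shuffle} gives the bigraded multiplicity in $\CW$ itself of each $(\lambda,\mu)$ with $\mu_1\le3$. In particular \eqref{eq:area} and \eqref{eq:cat} hold for the alternants of $\mathcal C_{B_n}$. This proves \cite[Conjecture~3.14]{St}, as stated there, in type $B$ at Fuss parameter one.

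\section{Proofs}\label{sec:proofs}

We treat Weyl groups (case~I) and the groups $G(m,p,n)$ (case~II) together. In both cases $L$ has a basis indexed by the chambers in a simplex. We bound $\dim F_d$ from above by a second filtration, built from operators attached to line segments, and from below by interpolation. The two bounds will coincide.

\subsection*{Mirrors and barriers}
In case~I, let $V$ be the real span of the coroots, put $m=1$ and $W_0=W$, and let $\hW$ be the semidirect product of $W$ with the coroot lattice. In case~II, let $V=\R^n$, with coordinates $X_j$ and positive roots $X_k-X_j$ ($j<k$), and put $W_0=\Sn$ and $\hW=\Sn\ltimes m\Z^n$. In both cases $N$ is the number of positive roots of $W_0$, and $\Delta$ is their product. Put
\[
\gamma=m/h,\qquad\kappa=mc=m+\gamma .
\]
The \defn{affine roots} are the functions $\beta=\alpha+lm$, with $\alpha$ a root and $l\in\Z$. Such a root is positive if $l>0$, or if $l=0$ and $\alpha>0$. Let $s_\beta\in\hW$ be its reflection. The degree of an element of $K=\C(V)$ is that of its numerator minus that of its denominator.

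We use a locally finite, $\hW$-stable arrangement in the space $V\times\R$ of pairs $(\theta,\varphi)$, and we identify $V$ with the slice $\varphi=-m$. The \defn{mirrors} are the hyperplanes $\beta(\theta)=0$. The other hyperplanes are \defn{barriers}. Each barrier has a positive side and a \defn{form}, which is a polynomial of degree one on $V$. Every affine root $\beta$ has a barrier, with
\[
\text{positive side }\ \beta(\theta)>\varphi\qquad\text{and form }\ \beta-\gamma .
\]
We also fix a point $O\in V\times\R$, a point $\nu\in V$ and an open simplex $\Omega\subset V$.

\emph{Case I.} There are no further barriers. Let $\beta_0,\dots,\beta_n$ be the simple affine roots and $\rho^\vee$ the half sum of the positive coroots. Put
\[
\nu=\rho^\vee/h,\qquad O=(\nu,1/h),\qquad \Omega=\{\beta_0,\dots,\beta_n>-1\}.
\]
The \defn{chambers} are the alcoves, and $C_0$ is the fundamental one.

\emph{Case II.} Put $o_j=j/(n+1)$ and
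\begin{gather*}
\nu=\gamma\,(0,1,\dots,n-1),\qquad O=\big((o_1,\dots,o_n),\,o_1\big),\\
\Omega=\{\theta_1>-b,\quad\theta_{j+1}>\theta_j-m,\quad\theta_n<e\}.
\end{gather*}
For $r\in\Z$ let $\psi(r)=r$ if $e$ divides $r$, and $\psi(r)=r-ec$ otherwise. Define affine functions $\rho_r$ on $\R$, with $\rho_{r+m}=\rho_r+m$ and $\rho_r(-m)=r$, by requiring $\rho_{-b}(o_1)=o_1$ and $\rho_e(o_1)=o_n$, and by taking $\rho_r$ constant in the other residue classes. This makes sense because $-b\not\equiv e\pmod m$. For $1\le j\le n$ and $r\in\Z$ we add the \defn{level barrier} $(j,r)$, with
\[
\text{positive side }\ \theta_j>\rho_r(\varphi)\qquad\text{and form }\ \psi(r+b)-X_j .
\]
The \defn{chambers} are cut out in $V$ by the conditions $\theta_j\notin\Z$ and $\theta_j-\theta_k\notin\Z$, and $C_0=\{0<\theta_1<\dots<\theta_n<1\}$. A chamber is determined by the \defn{levels} $a_j=\lfloor\theta_j\rfloor$ and the \defn{labels} $u_j$, the ranks of the fractional parts in increasing order. So the chambers in $\Omega$ are the standard paths.

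In both cases the forms are $\hW$-equivariant, and none is proportional to an affine root. The following facts are direct checks.
\begin{enumerate}
\item[(F1)] The hyperplanes through $O$ are $n+1$ barriers, which cut $V$ in the facets of $\Omega$. We call them \defn{walls}, and fix a point $Q$ close to $O$ inside the cone over $\Omega$ with vertex $O$.
\item[(F2)] At $Q$, an affine root and its barrier are positive if the root is positive, and negative otherwise. The barrier $(j,r)$ is positive at $Q$ exactly when $r\le0$.
\item[(F3)] No affine root vanishes at $\nu$. The form of a barrier vanishes at $\nu$ exactly when the barrier is a wall.
\end{enumerate}
In case~I they hold because $h\beta(\nu)$ is the height of $\beta$. In case~II, (F3) for roots and their barriers follows from $h>n$. The form of $(j,r)$ takes at $\nu$ the value $\psi(\mu)-\kappa(j-1)$, where $\mu=r+b+m(j-1)$. If it vanishes, then $\mu=ck$ for an integer $k\in[0,h]$, so $k$ is $0$ or $h$. This leaves $(j,\mu)=(1,0)$ and $(n,h+1)$, which are the two level walls, and there the value is indeed zero.

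Let $P,P'$ be generic, that is, on no mirror or barrier. Let $D(P,P')$ be the product of the affine roots that are positive at $P$ and negative at $P'$, and let $\ell(P,P')$ be their number. Let $E(P,P')$ be the product of the forms of the barriers that are positive at $P$ and negative at $P'$. A chamber may stand for any of its points.

Define $\cN(P,P')$ as the set of finite sums $\sum_\omega f_\omega\,\omega\in K\rtimes\hW$ that map $\C[V]$ to itself, and in which each $f_\omega/E(P,\omega P')$ has poles only along affine roots. Note that $\cN(P,\omega P')\,\omega=\cN(P,P')$. Call an element of $\cN(P,P')$ \defn{standard} if
\begin{itemize}
\item $f_1=E(P,P')/D(P,P')$, and $\deg f_\omega\le\deg f_1$ for all $\omega$;
\item every other $\omega$ that occurs is a product of reflections with $\ell(P,\omega P')<\ell(P,P')$.
\end{itemize}

\begin{lemma}\label{lem:ops}
Let $P,P',P''$ be generic.
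\begin{enumerate}
\item[(a)] $\cN(P,P')\,\cN(P',P'')\subseteq\cN(P,P'')$.
\item[(b)] $\cN(P,P')$ contains a standard element.
\item[(c)] In an element of $\cN(P,P')$, each $f_\omega$ has at most a simple pole along an affine root $\beta$, and $f_\omega+f_{s_\beta\omega}$ has none.
\item[(d)] If $\ell(P,\omega P')$ is maximal among the $\omega$ that occur, then $f_\omega$ is a polynomial multiple of $E(P,\omega P')/D(P,\omega P')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the equivariance of $E$ and the fact that $E(P,P'')$ always divides $E(P,P')E(P',P'')$.

For (b), perturb the segment from $P$ to $P'$ so that it crosses one hyperplane at a time, and each at most once. To a barrier attach its form if it is crossed from the positive side, and $1$ otherwise. To a mirror attach $\beta^{-1}(1-s_\beta)$, with $\beta$ positive before the crossing. By (a), the product of these factors from left to right lies in $\cN(P,P')$. All the terms of its expansion have the same degree. If a term uses $k\ge1$ reflections, with product $\omega$, then folding the path at those $k$ places gives a path to $\omega P'$ that crosses $k$ fewer mirrors. So the product is standard.

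For (c), take a complex point $z$ on $\beta=0$ whose stabilizer is $\{1,s_\beta\}$. Apply the operator to polynomials $g$ such that $\omega(g)$ agrees to high order at $z$ with $1$, or with $\beta$, while $\omega'(g)$ vanishes to high order at $z$ for the other $\omega'\ne s_\beta\omega$ that occur. Letting the order grow, Krull's intersection theorem shows that $f_\omega+f_{s_\beta\omega}$ and $\beta(f_\omega-f_{s_\beta\omega})$ are regular at $z$.

For (d), suppose the mirror of $\beta$ does not separate $P$ from $\omega P'$. Then $\ell(P,s_\beta\omega P')>\ell(P,\omega P')$, again by folding. So $f_{s_\beta\omega}=0$, and $f_\omega$ has no pole along $\beta$ by (c).
\end{proof}

\subsection*{The upper bound}
Let $\cU$ be the $K$-vector space with basis the chambers $[C]$. It is a module over $K\rtimes\hW$. Put $\cN=\sum_C\cN(Q,C)[C]$, and let $\cN_d$ consist of the elements of $\cN$ whose coefficients have degree at most $d-N$. For each chamber choose $B_C=B[C]$, with $B$ standard in $\cN(Q,C)$, and put
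\[
\deg C=N+\deg E(Q,C)-\deg D(Q,C).
\]
By Lemma~\ref{lem:ops}(d) and induction on $\ell$,
\begin{equation}\label{eq:free}
\cN_d=\bigoplus_C\C[V]_{\le d-\deg C}\,B_C .
\end{equation}

Let $\dinv(C)$ be the number of positive roots $\alpha$ with $0<\alpha<m$ on $C$. By (F2), the affine roots and their barriers contribute to $\deg E-\deg D$ the negative of the number of positive affine roots with value in $(-m,0)$ on $C$. Among the roots $\pm\alpha+lm$, there is none if $0<\alpha<m$, and exactly one otherwise. Hence
\begin{equation}\label{eq:deg}
\deg C=\dinv(C)\ \text{ in case I},\qquad \deg C=\dinv(C)+\area^-(C)\ \text{ in case II}.
\end{equation}

By (F3) we may define, on $\cN$,
\[
\ev\Big(\sum_Cf_C[C]\Big)=\sum_{C\subset\Omega}f_C(\nu)[C],\qquad G_d=\ev(\cN_d).
\]

\begin{lemma}\label{lem:upper}
For any choice of the $B_C$, the vectors $\ev(B_C)$ with $C\subset\Omega$ and $\deg C\le d$ form a basis of $G_d$.
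\end{lemma}

\begin{proof}
If $C\subset\Omega$, no wall separates $Q$ from $C$, so $E(Q,C)(\nu)\ne0$. The stated vectors are therefore independent, by triangularity. By \eqref{eq:free} it is enough to show that for $C\not\subset\Omega$ some choice of $B_C$ has $\ev(B_C)=0$.

Take a point $O'$ close to $O$ on a segment from $O$ to a point of $C$. Only walls separate $Q$ from $O'$, and no wall separates $O'$ from $C$. So $E(Q,O')B$ is standard in $\cN(Q,C)$ whenever $B$ is standard in $\cN(O',C)$. With this choice, the coefficient of $[C']$ in $B_C$ is divisible by $E(Q,O')E(O',C')$. This product has the following property, whichever side of the wall is positive.
\begin{equation}\label{eq:extra}
\parbox{0.82\textwidth}{If a wall has $Q$ and $C'$ on one side and $C$ on the other, then $E(Q,O')E(O',C')$ is divisible by $E(Q,C')$ times the form of the wall.}
\end{equation}
Such a wall exists for every $C'\subset\Omega$, and its form vanishes at $\nu$.
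\end{proof}

\subsection*{A model for $L$}
Suppose a chamber $C$ has a facet in the mirror of $\beta$, with $\beta>0$ on $C$, and let $C'$ be the chamber across it. Consider the rule
\begin{equation}\label{eq:s}
[C]\longmapsto\frac\kappa\beta\,[C]+\frac{\beta-\kappa}\beta\,[C'].
\end{equation}
The right side is $\big(s_\beta+\kappa\beta^{-1}(1-s_\beta)\big)[C]$. This Demazure--Lusztig operator lies in $\cN(C,C)$, because $E(C,C')=\beta-\kappa$. We define $K$-linear operators on $\cU$.

In case~I, $s_i$ ($0\le i\le n$) acts on $[\omega C_0]$ by \eqref{eq:s} with $\beta=\omega\beta_i$. For $g\in\C[V]$, $z_g$ multiplies $[\omega C_0]$ by $\omega(g)$.

In case~II, if the label $i$ is carried by $\theta_j$, give it the colour $a_j+b$ modulo $m$, and let $z_i$ multiply $[C]$ by $\psi(a_j+b)-X_j$. For $i<n$, exchanging the labels $i$ and $i+1$ gives a neighbour $C'$. The operator $s_i$ acts by \eqref{eq:s} if these labels have the same colour; then $\beta=z_i-z_{i+1}$ on $[C]$. Otherwise $s_i[C]=[C']$. Finally, $T$ moves the coordinate with label $n$ up across the next integer, where it receives the label $1$.

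All these operators commute with $K\rtimes\hW$. So Lemma~\ref{lem:ops}(a) shows that the $s_i$ and $T$ preserve $\cN_d$. It also shows that the $z$-operators of degree one, and $T^{-1}z_1$, send $\cN_d$ to $\cN_{d+1}$.

Each of $s_i$, $T$ and $T^{-1}z_1$ sends $[C]$ to a combination of $[C]$ and one neighbour $[C']$, and the numerator of the coefficient of $[C']$ is $E(C,C')$. Specialize at $\nu$. By (F3), this coefficient vanishes exactly when a wall is crossed from its positive side. Consider the chambers on the positive side of all the walls that are positive at $Q$. They span a stable subspace, and those among them outside $\Omega$ span a smaller one. So the operators act on the quotient $L'$, which has as basis the chambers in $\Omega$. The specialization of $\cN$ lies in the larger subspace, and hence $\ev:\cN\to L'$ commutes with the operators.

\begin{lemma}\label{lem:model}
There is an isomorphism $L\cong L'$ with the following properties. The $s_i$ with $i\ge1$ act as the simple reflections of $W_0$, and in case~II colours are preserved. Up to a scalar, $v=\ev(\tilde v)$, where
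\[
\tilde v=\Delta^{-1}\sum_{u\in W_0}\det(u)\,[uC_0]\ \in\ \cN_0 .
\]
Give degree $0$ to the $s_i$ and $T$, and degree $1$ to $T^{-1}z_1$ and the linear $z$-operators. Then $F_d$ is spanned by the images of $v$ under the words of degree at most $d$. In particular $F_d\subseteq G_d$.
\end{lemma}

\begin{proof}
By (F3), the $z$-operators and the colours separate the chambers in $\Omega$. Neighbours in $\Omega$ are linked in both directions by nonzero coefficients. So $L'$ is irreducible. We have $\tilde v\in\cN_0$ because $E(Q,uC_0)=1$, and \eqref{eq:s} shows that $\tilde v$ is alternating. So $\ev(\tilde v)$ will span the copy of $\det$ once $L'$ is identified with $L$.

\emph{Case I.} The Demazure--Lusztig operators satisfy the Coxeter relations. Thus the $s_i$ and $z_g$ give an action of the degenerate double affine Hecke algebra, with relations
\[
s_iz_g-z_{s_ig}\,s_i=c\,z_{(g-s_ig)/\beta_i}.
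\]
The same algebra acts on $L$ \cite{Ch,ChB}. Identify the span of the $x_i$ with $V\otimes\C$; it acts nilpotently. A translation $\lambda$ acts by $\exp(\lambda)$, and $z_\xi$, for $\xi\in V^*$, acts by Cherednik's operator
\[
\partial_\xi-c\sum_{\alpha>0}\frac{\xi(\alpha^\vee)}{1-\exp(-\alpha^\vee)}\,(1-s_\alpha)+c\,\xi(\rho^\vee).
\]
This differs from the Dunkl operator $y_\xi$ by an element of $\C[[x]]\rtimes W$. Hence $L$ remains irreducible, and $F_d$ has the stated description.

The vector $1\in L$ is $W$-invariant of weight $c\rho^\vee$. Choose $\pi$ in the extended affine Weyl group, stabilizing $C_0$, such that $\omega=\pi t_{-\rho^\vee}$ lies in $\hW$; here $t_{-\rho^\vee}$ is the translation. Since $\pi$ preserves $\nu$ and $\Omega$, the alcove $\omega C_0$ lies in $\Omega$ and has weight $\omega^{-1}\nu=c\rho^\vee$. It is $W$-invariant by \eqref{eq:s}. In the universal module generated by such a vector, the weight $c\rho^\vee$ has multiplicity one, as it lies on no mirror. So this module has a unique irreducible quotient, and $L\cong L'$.

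\emph{Case II.} Let $\delta_{ij}$ project onto the chambers where the labels $i,j$ have equal colours $r_i=r_j$. The $s_i$ generate an action of $\Sn$ that permutes the colours: for three equal colours the braid relation is that of the Demazure--Lusztig operators, and otherwise it is immediate. The operator $s_i$ commutes with $z_j$ for $j\ne i,i+1$, and the definitions give
\begin{gather*}
z_is_i-s_iz_{i+1}=\kappa\delta_{i,i+1},\qquad Tz_i=z_{i+1}T,\qquad T^{-1}z_1T=z_n+\psi(r_n+1)-\psi(r_n),\\
Ts_i=s_{i+1}T,\qquad T^2s_{n-1}=s_1T^2 .
\end{gather*}
Put $x_1=Ts_{n-1}\cdots s_1$ and $y_1=x_1^{-1}z_1$, and define the other $x_i$ and $y_i$ by conjugation. The second line is the usual presentation of $\Sn\ltimes\Z^n$, so the $x_i$ commute. Since $z_1z_2$ commutes with $s_1$, the operator $T^{-1}z_1$ satisfies the same relations with the $s_i$ as $T^{-1}$ does. So the $y_i$ commute too. The first line gives
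\begin{equation}\label{eq:z}
z_i=x_iy_i-\kappa\sum_{j<i}(i\,j)\,\delta_{ij},
\end{equation}
and $y_nx_n=T^{-1}z_1T$. Therefore
\[
[y_n,x_n]=\psi(r_n+1)-\psi(r_n)-\kappa\sum_{j<n}(j\,n)\,\delta_{jn}.
\]
From $z_2x_1=x_1s_1z_1s_1$ we get $[z_1,x_2]=\kappa\delta_{12}x_1s_1$. So $[y_1,x_2]$ is $\kappa s_1$ on vectors with $r_1=r_2+1$, and is zero on the other colours.

These are the relations satisfied by the Dunkl operators of $W$ together with $G(m,1,n)$. The chamber on which the numbers $\theta_j+m(j-1)+b$ increase and lie in $(0,1)$ is fixed by the group and killed by the $y_i$. So $L'$ is the irreducible quotient of $\C[x]$. That quotient depends only on the Dunkl operators, since it is the quotient by the polynomials $f$ with $(g(y)f)(0)=0$ for all $g$. Thus $L'\cong L$, and $F_d$ is as stated.
\end{proof}

\subsection*{The lower bound}
Fix a $W_0$-orbit of chambers, and let $Y$ be the set of its chambers that lie in $\Omega$. A polynomial in the $z$-operators defines a function on $Y$, by its eigenvalues.

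\begin{lemma}\label{lem:interp}
There are polynomials $g_C$ $(C\in Y)$ in the $z$-operators, with $\deg g_C\le\dinv(C)$, that are linearly independent on $Y$. In case~II, the top degree part of $g_C$ is obtained from $P_{-b}(\theta)$ by substituting $z_i$ for $x_iy_i$.
\end{lemma}

\begin{proof}
\emph{Case I.} Let $C_+$ be the dominant alcove of the orbit, and let $I$ be the lower ideal of positive roots that are less than $1$ on $C_+$. The alcove $uC_+$ satisfies $\beta_1,\dots,\beta_n>-1$ exactly when $u$ lies in
\[
Y_I=\{u\in W:\ u^{-1}\beta_i\text{ is positive or lies in }-I,\text{ for }1\le i\le n\}.
\]
This is the set of fixed points of $\rho^\vee(\C^*)$ on the regular nilpotent Hessenberg variety of $I$. We use two facts about that variety. It is paved by affine cells indexed by $Y_I$, of dimensions $\#\{\alpha\in I:u\alpha<0\}=|I|-\dinv(uC_+)$ \cite{Pr}. Its cohomology is a quotient of that of the flag variety, and satisfies Poincar\'e duality \cite{AHMMS}.

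By the paving, the restriction from the flag variety is also onto in equivariant cohomology. By localization, the functions $u\mapsto g(u^{-1}\nu)$ on $Y_I$ with $\deg g\le d$ then form a space whose dimension is the sum of the Betti numbers up to degree $2d$. By duality this dimension is
\begin{equation}\label{eq:betti}
\#\{u\in Y_I:\ \dinv(uC_+)\le d\}.
\end{equation}

Now keep only the hyperplanes through the origin of $V\times\R$, and replace $\hW$ by $W$. Lemmas~\ref{lem:ops} and~\ref{lem:upper} hold with the same proofs for the orbit $WC_+$, with $Y_I$ as the set of chambers inside the walls. Here $E/D$ has degree $\dinv(uC_+)-|I|$ at $uC_+$. Put
\[
\Theta=\Delta^{-1}\prod_{\alpha>0,\ \alpha\notin I}(-\alpha-\gamma).
\]
For a polynomial $g$, the element $\sum_uu(g\Theta)[uC_+]$ lies in this finite version of $\cN$, and has degree $\deg g-|I|$. Also $\Theta(u^{-1}\nu)\ne0$ for $u\in Y_I$. Comparing \eqref{eq:betti} with Lemma~\ref{lem:upper}, we see that each basis vector $\ev(B_C)$ of the finite version is the evaluation of such an element, with $\deg g\le\dinv(C)$. These polynomials $g$ are triangular on $Y_I$, with nonzero diagonal. So those indexed by the subset $Y$ are independent on $Y$. Finally, if $C_+=\omega C_0$, then $z_{\omega^{-1}g}$ has the eigenvalue $g(u^{-1}\nu)$ on $[uC_+]$.

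\emph{Case II.} Here $Y$ consists of the orderings of a fixed set of real numbers that start above $A=-b$, end below $e$, and never drop by more than $m$ in one step. Up to an additive constant, $z_i$ is $-\gamma$ times the position of the entry with label $i$.

For the induction, allow any $A$, and give each entry $\tau^i$ a positive length $l_i$. Let $Z_i$ be the total length of the entries up to and including $\tau^i$. We claim that the functions on $Y$ have a basis of polynomials in the $Z_i$ whose top parts are the $P_A(\tau)$, with $Z_i$ in place of $\eta(\tau^i)$, and that $P_A(\tau)$ has $\dinv(\tau)$ factors. This is clear for one entry.

Suppose $\tau^0>A+m$, and let $\tau^1,\dots,\tau^d$ be the other entries exceeding $\tau^0-m$. Then $\tau^0$ comes immediately before one of them, or comes last; the latter is possible only if $\tau^0<e$. This splits $Y$ into pieces $Y_1,\dots,Y_d$ and possibly $Y_{d+1}$. Deleting $\tau^0$ identifies each piece with the set of valid orderings of the other entries. Their $Z$-values are unchanged if we add $l_0$ to the length of the entry following $\tau^0$, when there is one. The product $\prod_{i=1}^k(Z_0-Z_i+l_i)$ vanishes on $Y_1,\dots,Y_k$ and nowhere on $Y_{k+1}$. Multiplying it by the inductive basis for $Y_{k+1}$, for each $k$, gives a basis on $Y$. Inserting $\tau^0$ in a shorter ordering, at the possible places from left to right, raises dinv by $0,1,2,\dots$, and this increase is the number $k$ of rule~(i). The claim follows.

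Suppose $\tau^0<A+m$. Split $Y$ according to the first entry $\tau^k>A$. This entry contributes $k$ to dinv, and the rest is an arbitrary valid ordering for the threshold $\tau^k-m$. We conclude in the same way with the products $\prod_{i<k}(Z_i-l_i)$.
\end{proof}

\begin{proposition}\label{prop:equal}
For all $d$ we have $F_d=G_d$.
\end{proposition}

\begin{proof}
Let $o=0$ in case~I and $o=(\frac12,\dots,\frac12)$ in case~II. Among the hyperplanes that cut out the chambers, let $|C|$ count those that miss $o$ and separate it from $C$. This number is constant on $W_0$-orbits. It vanishes on the chambers $uC_0$, all of which lie in $\Omega$.

Given an orbit, take its dominant chamber $C_+$, and a generic segment to $C_+$ from a point of $C_0$ close to $o$. The crossings of this segment spell a word $H$ of length $|C_+|$ in the operators $s_i$, $T$ and $T^{-1}z_1$. Each letter either keeps a chamber or moves it to a neighbour. So
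\[
Hv=\sum_{C\in Y}c_C[C]+\big(\text{terms with }|C|<|C_+|\big).
\]
Every $c_C$ is nonzero, because $\Omega$ is convex and the corresponding image of the segment crosses no wall. By Lemma~\ref{lem:interp}, the vectors $g_CHv$, over all orbits and all $C\in Y$, are linearly independent.

In case~II the word $H$ contains $T^{-1}z_1$ exactly $\area^-(C)$ times. So in both cases $g_CHv\in F_{\deg C}$, by \eqref{eq:deg}. Lemma~\ref{lem:upper} gives $\dim F_d\ge\dim G_d$, and Lemma~\ref{lem:model} gives $F_d\subseteq G_d$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:basis}]
The vectors $g_CHv$ give a basis of $\gr L$. The image of $H$ in $S\rtimes\Sn$ is a monomial times a permutation. The monomial has a factor $x_i$, respectively $y_i$, for each integer crossed upwards, respectively downwards, by the coordinate that ends with label $i$. By \eqref{eq:z}, $z_i$ acts on $\gr L$ as $x_iy_i$. This gives the stated polynomials, up to nonzero scalars.
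\end{proof}

\subsection*{The characters}
Let $\Des(C)$ be the set of $i\ge1$ such that the facet of $C$ used by $s_i$ lies in a mirror that separates $C$ from $Q$. Fix a set $J$ of simple reflections of $W_0$. In case~II, fix also colours with $r_i=r_{i+1}$ for $i\in J$, and consider only chambers and vectors with these colours.

\begin{lemma}\label{lem:des}
The $B_C$ can be chosen so that the classes of the $\ev(B_C)$, with $C\subset\Omega$ and $J\subseteq\Des(C)$, form a basis of the $W_J$-alternating part of $\gr L$.
\end{lemma}

\begin{proof}
Suppose $J\subseteq\Des(C)$. Let $F$ be a generic point of the face where the facets of $C$ indexed by $J$ meet, and let $W_F$ be the group generated by their reflections. Every mirror through $F$ separates $C$ from $Q$. Take $P=(\theta,-m+\delta)$, where $\delta>0$ is small, and $\theta$ is much closer than $\delta$ to $F$, on the side of $Q$ of all these mirrors.

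The barriers through $F$ are those of the roots $\beta-m$ with $\beta(F)=0$, and all of them are negative at $P$. So $E(P,\sigma C)=1$ for $\sigma\in W_F$. If such a barrier is positive at $Q$, then $\beta$ is a positive affine root, so $\beta<0$ on $C$ and the barrier is negative on $C$. Hence $E(Q,P)=E(Q,C)$. It follows that, for $B$ standard in $\cN(Q,P)$, the element
\[
B\cdot D(P,C)^{-1}\sum_{\sigma\in W_F}\det(\sigma)\,\sigma
\]
is standard in $\cN(Q,C)$. The resulting $B_C$ is $W_J$-alternating, since \eqref{eq:s} sends $[C]-[C']$ to its negative. The classes of these vectors are independent by Lemma~\ref{lem:upper} and Proposition~\ref{prop:equal}.

Conversely, an alternating vector of $L$ lies in the image of each $1-s_i$, $i\in J$. By \eqref{eq:s}, its coefficients change sign across the corresponding facets. So it is determined by its coefficients on the chambers $C\subset\Omega$ with $J\subseteq\Des(C)$, and the dimensions agree.
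\end{proof}

Recall that alternating vectors of $\gr L$ correspond to invariant vectors of $R_W$.

\begin{proof}[\bf Proof of Theorem~\ref{thm:area}]
By Lemma~\ref{lem:des} and \eqref{eq:deg}, the dimension in question is the number of alcoves $\omega C_0\subset\Omega$ with $J\subseteq\Des(\omega C_0)$ and $\dinv(\omega C_0)=N-d$. Each Shi region has a unique alcove of minimal length \cite{Sh}, and these are the alcoves $\omega^{-1}C_0$ with $\omega C_0\subset\Omega$ \cite{Sh,So}.

The Shi hyperplanes are the mirrors of the affine roots $\beta$ with $0<\beta<1$ on $C_0$. The map $\beta\mapsto-\omega\beta$ matches those that are negative on $\omega^{-1}C_0$ with the positive affine roots that have value in $(-1,0)$ on $\omega C_0$. So the region of $\omega^{-1}C_0$ is at distance $N-\dinv(\omega C_0)$. Also $i\in\Des(\omega C_0)$ exactly when $\beta_i<0$ on $\omega^{-1}C_0$. This proves the first assertion.

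Since $\det=\sum_J(-1)^{|J|}\operatorname{Ind}_{W_J}^W1$, the multiplicity of $\det$ counts the dominant regions. A dominant region is determined by the lower ideal $I$ of positive roots that are less than $1$ on it, and every lower ideal occurs \cite{So}. Its distance is $N-|I|$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:shuffle} and Corollary~\ref{cor:cat}]
Reflections preserve $\sum_ja_j$, while the $x_i$ raise it by one and the $y_i$ lower it by one. So the class of $\ev(B_C)$ is bihomogeneous, and by \eqref{eq:deg} its weight is $q^{\area^+}t^{\area^-}(qt)^{\dinv}$. As $v$ has all colours equal to $b$, the colours in $R_W$ are the levels modulo $m$.

Fix a monomial in the $w^{(r)}_u$, and list its variables in the lexicographic order of $(u,r)$. This determines colours, and a set $J$ recording the equal consecutive variables. By Lemma~\ref{lem:des}, the coefficient of the monomial counts the chambers $C\subset\Omega$ with these colours and $J\subseteq\Des(C)$.

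Replace the label $i$ by the index $u$ of the $i$th variable. This replaces $C$ by its face of type $J$, and $C$ is the chamber around that face which is farthest from $Q$. So if $j<k$ and $\theta_k-\theta_j$ equals $-m$, $0$ or $m$ on the face, then on $C$ it is less than $-m$, less than $0$, or greater than $m$ respectively. Hence the chambers counted correspond to the labelled paths with the given monomial, and their values of dinv agree. This proves \eqref{eq:shuffle}.

The character $\det$ is alternating under $\Sn$. Its colours are all $1$ in type $B$, and all $0$ or all $1$ in type $D$. By inclusion and exclusion on $J$, its multiplicity counts the chambers with these colours and no descent. For each word of levels, that is the chamber nearest to $Q$. There the ties above are broken the other way, which gives \eqref{eq:cat}.
\end{proof}

\section{The full space in type $B$}

Here $W=B_n$, and we are in case~II with $m=e=2$ and $b=1$. Write $p_i=(x_i,y_i)$. A \defn{spline} is a tuple $(g_1,\dots,g_n)$ in $S^n$ such that $g_i\in(x_i,y_i)^2$, and $g_i=g_{i'}$ wherever $p_i=\pm p_{i'}$. Its \defn{trace} is $\sum_ig_i$. We show that every relation of $R_W$ is the trace of a spline, and then compare these traces with $\mathcal I_W$.

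Let $\xi=\sum f_C[C]\in\cN_d$. For $\sigma\in\Sn$ define the \defn{symbol}
\[
\xi_\sigma=\det(\sigma)\sum_C(\Delta f_C)_d\Big|_{X_j=-x_{\sigma(j)}y_{\sigma(j)}}\ \prod_jx_{\sigma(j)}^{a_j}.
\]
The sum is over the chambers with labels $u_j=\sigma(j)$, and $(\,\cdot\,)_d$ is the leading form in degree $d$, which is zero if the degree is smaller. We have $\tilde v_\sigma=1$. Up to terms of lower degree, $s_i$ merely exchanges two labels. So the operators $x_i$ and $y_i$ multiply every symbol by $x_i$ and $y_i$, the latter raising $d$ by one.

\begin{lemma}\label{lem:symbol}
Each term of $\xi_\sigma$ lies in $S$, and $\xi_\sigma=\xi_{(i\,i')\sigma}$ wherever $p_i=\pm p_{i'}$.
\end{lemma}

\begin{proof}
Let $\alpha=X_j-X_{j'}$, where $\sigma(j)=i$ and $\sigma(j')=i'$. Let $\hW'$ be the group generated by the reflections in the mirrors $\alpha\in2\Z$. Complete $\alpha$ to a system of linear coordinates by $\hW'$-invariant ones. Expand $f_C=\sum_kf_{C,k}$ by decreasing homogeneous degree $k$ in these other coordinates. Each $f_{C,k}$ is rational in $\alpha$, of degree at most $d-N-k$.

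Fix $k$ and a $\hW'$-orbit of chambers. By Lemma~\ref{lem:ops}(c), the $f_{C,k}$ have simple poles in $\alpha$, and their residues cancel between mirror images. Among the $C$ with $f_{C,k}\ne0$, take one separated from $Q$ by the largest number $l$ of mirrors of $\hW'$. Then $f_{C,k}$ has at most $l$ poles. By the count leading to \eqref{eq:deg}, it has at least $l-1$ zeros coming from $E(Q,C)$. So its degree is at least $-1$.

Thus all the $f_{C,k}$ vanish when $d-N-k\le-2$. When $d-N-k=-1$, their sum over the orbit has negative degree and no pole, so it vanishes. The first fact, for all $\alpha$, shows that $(\Delta f_C)_d$ is a polynomial. The level barriers make it divisible by $\prod_jX_j^{a_j^-}$, so each term of $\xi_\sigma$ is in $S$. The second fact shows that $\sum_C(\Delta f_C)_d$, summed over an orbit, vanishes at $\alpha=0$. The labels in an orbit are $\sigma$ and $(i\,i')\sigma$, and the monomial in $x$ is constant along it when $x_i^2=x_{i'}^2$. This gives the stated equality.
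\end{proof}

\begin{lemma}\label{lem:trace}
If $f\in S$ vanishes in $R_W$, then $f$ is the trace of a spline.
\end{lemma}

\begin{proof}
We first choose $B_C$ for $C\not\subset\Omega$, so that $\ev(B_C)=0$. If $\theta_1<-1$ or $\theta_n>2$ on $C$, we make the choice of Lemma~\ref{lem:upper}. Otherwise $\alpha=X_{j+1}-X_j$ is less than $-2$ on $C$ for some $j$. Then $\deg s_\alpha C=\deg C$ and $\ell(Q,s_\alpha C)=\ell(Q,C)-1$. Moreover $(\alpha-\gamma)\alpha^{-1}(1-s_\alpha)$ lies in $\cN(Q,Q)$, by (F2). So by Lemma~\ref{lem:ops}(d) we may take for $B_C$ a scalar multiple of
\begin{equation}\label{eq:swap}
(\alpha-\gamma)\,\alpha^{-1}(1-s_\alpha)\,B_{s_\alpha C}.
\end{equation}
It is killed by $\ev$, because $\alpha(\nu)=\gamma$.

Let $f$ be homogeneous of degree $d$ in $y$, and apply the normally ordered operator $f$ to $\tilde v$. We get $\xi\in\cN_d$ with $\xi_\sigma=f$ for all $\sigma$, and $\ev(\xi)\in F_{d-1}$. By \eqref{eq:free} and Lemma~\ref{lem:upper}, modulo $\cN_{d-1}$ the element $\xi$ is a linear combination of elements $X_j\xi'$ with $\xi'\in\cN_{d-1}$, and of elements $B_C$ with $C\not\subset\Omega$ and $\deg C=d$. Since $n!\,f=\sum_\sigma\xi_\sigma$, it suffices to show that the symbols of each such element $\zeta$ add up to the trace of a spline.

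The action of $s_\alpha\in\hW$ permutes the symbols, so for \eqref{eq:swap} they add up to zero. In the other cases there is an index $j$ such that
\[
\zeta_\sigma\in(x_{\sigma(j)},y_{\sigma(j)})^2\qquad\text{for all }\sigma .
\]
This is clear for $X_j\xi'$. For $B_C$ take $j=1$ if $\theta_1<-1$, and $j=n$ if $\theta_n>2$. A chamber beyond the wall in question has $|a_j|\ge2$, and any other chamber carries an extra factor $X_j$ by \eqref{eq:extra}. By Lemma~\ref{lem:symbol}, the sums $g_i=\sum_{\sigma(j)=i}\zeta_\sigma$ form a spline.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:full}]
Let $M$ be the $W$-module of splines. Let $M_0$ be the $S$-submodule generated by the tuples $(g(p_1),\dots,g(p_n))$, with $g$ an even polynomial in two variables without constant term. The trace maps $M_0$ into $\mathcal I_W$. By Lemma~\ref{lem:trace}, the kernel of $\CW\to R_W$ is a subquotient of $M/M_0$.

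Let $\Sigma=T^*\mathbb P^1$ be the resolution of $\C^2/\{\pm1\}$, and let $\cO(k)$ be pulled back from $\mathbb P^1$. Write $\mathsf R$ for the polynomial ring in two variables. For $k\ge0$ we have $H^0(\cO(k))=\bigoplus_{l\ge0}\mathsf R_{k+2l}$, and for $k\ge-1$ we have $H^1(\cO(k))=0$. The even and odd parts of $\mathsf R$ give a surjection
\[
\mathsf R\otimes\cO\longrightarrow\cO\oplus\cO(1),
\]
with kernel $\mathcal K$. The sections of the target are generated by $\mathsf R_{\le1}$ over $H^0(\cO)$. So $\mathcal K$ is the direct sum of a trivial bundle and the kernel $\cO(-1)$ of $\mathsf R_1\otimes\cO\to\cO(1)$. This splitting respects parity, and $\cO(-1)$ is odd.

Take the $n$th tensor power of this two-term complex, and twist it by $\cO(2)$. The result is a $W$-equivariant resolution of $\mathcal K^{\otimes n}(2)$, where $W$ acts trivially on $\Sigma$. Its global sections in degree one are $\bigoplus_i(x_i,y_i)^2S$. The coboundaries there are $M_0$. The cocycles are $M$, as may be checked away from the exceptional curve. Hence $M/M_0$ embeds in $H^1(\Sigma,\mathcal K^{\otimes n}(2))$.

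The splitting decomposes this group according to the set of factors equal to $\cO(-1)$. If there are $k$ of them, the summand is a multiple of $H^1(\cO(2-k))$, which vanishes for $k\le3$. The subgroup $B_k$ acts on that summand by the character $(\emptyset,(k))$. By Pieri's rule, the induced module has only constituents with $\mu_1\ge k\ge4$.
\end{proof}

For $n=4$ the group $H^1$ has dimension one. The proof thus gives $\dim\mathcal C_{B_4}\le9^4+1$, and this is the value that Haiman computed \cite{H94}.

\section{Concluding remarks}

By the universality of \cite{B}, Theorems~\ref{thm:shuffle} and~\ref{thm:full} carry information on any number of sets of variables. In type $B$ they determine the coefficient of every Schur function with at most two rows, in each isotypic component with $\mu_1\le3$.

Several questions are not settled here. For the exceptional Weyl groups we obtain one grading, and not both at once. We do not treat higher Fuss parameters. Outside types $A$ and $B$, we do not claim that the alternants of $\CW$ and $R_W$ agree, so \eqref{eq:area} and \eqref{eq:cat} are there statements about $R_W$.

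\end{document}
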